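\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Uniqueness of the semigeostrophic flow]{Uniqueness of the Lagrangian flow for the semigeostrophic equations via the energy space of the linearized Monge--Amp\`ere operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the velocity of the global weak solutions of the semigeostrophic equations constructed by Ambrosio, Colombo, De Philippis and Figalli has exactly one regular Lagrangian flow, both on the two-dimensional torus and in three-dimensional convex domains. This settles a question they left open. More generally, in these geometries, every weak Eulerian solution with locally pinched Monge--Amp\`ere measure and finite Hessian energy solves the dual system, conserves potential vorticity and transports passive scalars uniquely. No derivative of the velocity is used. The key is a space-time approximation theorem of Meyers--Serrin type for the energy of the linearized Monge--Amp\`ere operator. It also gives H\"older continuity of all finite energy weak solutions of linearized Monge--Amp\`ere equations in divergence form with Aleksandrov potentials.
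\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper is about the motion of fluid particles in weak solutions of the semigeostrophic equations. Global weak solutions in the physical variables were constructed in \cite{ACDF12,ACDF14}, together with a measure preserving flow of their velocity. Whether this flow is unique was left open. We prove that it is; see Theorem \ref{flow}. This is a case of Theorem \ref{general}, which shows that Eulerian solutions of finite energy are always Lagrangian. Both results rest on Theorem \ref{approx}, an approximation theorem in the energy norm of the linearized Monge--Amp\`ere operator. A second application, to H\"older regularity, is given in Theorem \ref{holder}.

Let $\Omega\subset\R^n$, $n\geq2$, be open and convex. Let $\phi$ be a strictly convex function with
\begin{equation}\label{pinch}
0<\lambda\leq\det D^2\phi\leq\Lambda\quad\text{in }\Omega
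\end{equation}
in the Aleksandrov sense, and let $\Phi=(\det D^2\phi)(D^2\phi)^{-1}$. The linearized Monge--Amp\`ere equation in divergence form is
\begin{equation}\label{LMA}
\dv(\Phi Dw)=\dv F.
\end{equation}
For $F=0$, Caffarelli and Guti\'errez \cite{CG} proved Harnack and H\"older estimates depending on the ellipticity only through \eqref{pinch}. For bounded $F$, H\"older estimates were obtained by Loeper \cite{Lo} for nearly constant determinant, and by Le in two dimensions, in the interior \cite{Le18} and up to the boundary \cite{Le20}. The question raised in \cite{Le20} about higher dimensions was recently answered by Cui, Gu, Le, Wang and Zhou \cite{CGLWZ}.

These are a priori estimates, in which $\phi$ is at least $C^2$. Under \eqref{pinch} alone, $\Phi$ and $\Phi^{-1}$ are only slightly better than integrable \cite{DF,DFS,Sch,W}. For general weights of such low integrability, smooth functions need not be dense among functions of finite energy \cite{Zh}. Weak solutions then need not be limits of smooth ones, and the chain rule can fail. The same difficulty appears in the application that motivated \eqref{LMA}.

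The semigeostrophic equations model large-scale atmospheric flows. For a velocity $u$ and a modified pressure $P$, with $P_t=P(t,\cdot)$ convex, they read
\begin{equation}\label{SG}
\p_tDP+\dv(DP\otimes u)=J(DP-x),\qquad \dv u=0\qquad\text{in }(0,T)\times\Omega .
\end{equation}
The $k$th component of $\dv(DP\otimes u)$ is $\dv(u\,\p_kP)$, and $J$ is a constant antisymmetric matrix. In the physical cases $n=2,3$ we have $Jy=y_1e_2-y_2e_1$. We call $(P,u)$ a \emph{weak Eulerian solution} if $P\in C([0,T]\times\Omega)$, each $P_t$ is convex, $u\in L^1_\loc([0,T]\times\Omega)$, and \eqref{SG} holds in the sense of distributions.

Let $P_t^*$ be the Legendre transform of $P_t$, and let $\rho_t$ be the density of the push-forward $(DP_t)_\#dx$. Thus $1/\rho_t(DP_t)$ is the potential vorticity $\det D^2P_t$. Formally, $\rho$ solves the \emph{dual system}
\begin{equation}\label{dual}
\p_t\rho+\dv(\rho U)=0,\qquad U_t(y)=J\big(y-DP_t^*(y)\big),\qquad \rho_t\,dy=(DP_t)_\#dx .
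\end{equation}
The function $\p_tP^*$ formally solves \eqref{LMA} with $\phi=P_t^*$ and $F=-\rho U$, and the velocity is recovered from
\begin{equation}\label{vel}
u_t=\big(\p_tDP_t^*+D^2P_t^*\,U_t\big)\circ DP_t .
\end{equation}
Benamou and Brenier \cite{BB} solved the dual system. The return to the physical variables is the following theorem.

\begin{theorem}[Existence, \cite{ACDF12,ACDF14}]\label{exist}
Let $P_0$ be convex, and assume one of the following.
\begin{itemize}
\item[(a)] $\Omega=\R^2$, the function $P_0-|x|^2/2$ is $\mathbb Z^2$-periodic, and $\log\rho_0\in L^\infty$.
\item[(b)] $\Omega\subset\R^3$ is bounded and convex, $\log\rho_0\in L^\infty_\loc(\R^3)$, and $\rho_0\leq C(1+|y|)^{-K}$ for some $K>4$.
\end{itemize}
Then \eqref{dual} has a global bounded solution, periodic in case {\rm(a)}, with $P^*$ continuous in $(t,y)$. It satisfies $DP^*\in W^{1,1}_\loc([0,\infty)\times\R^n)$, and $(P,u)$, with $u$ given by \eqref{vel}, is a weak Eulerian solution.
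\end{theorem}

A \emph{regular Lagrangian flow} of $u$ is a measurable map $X:[0,T]\times\Omega\to\overline\Omega$ with two properties. First, $(X_t)_\#dx\leq C\,dx$ for all $t$. Second, for a.e.\ $x$ the curve $t\mapsto X_t(x)$ is absolutely continuous, starts at $x$, and satisfies $\dot X_t=u_t(X_t)$ for a.e.\ $t$. A bounded function $m$ solves the \emph{transport equation} with datum $m_0$ if
\begin{equation}\label{transport}
\int_0^T\!\!\int_\Omega m\,(\p_t\varphi+u\cdot D\varphi)\,dx\,dt+\int_\Omega m_0\,\varphi(0,\cdot)\,dx=0
\quad\text{for all }\varphi\in C_c^\infty([0,T)\times\Omega).
\end{equation}

The dual field $U$ is divergence free and locally $BV$ in space, so it has a unique regular Lagrangian flow $Y$ by Ambrosio's theorem \cite{Am}. Following Cullen and Feldman \cite{CF}, put
\begin{equation}\label{CFflow}
X_t=DP_t^*\circ Y_t\circ DP_0 .
\end{equation}
This is a regular Lagrangian flow of $u$, but its uniqueness has been unknown; see \cite[Section 5]{ACDF12} and \cite[Remark 1.4]{ACDF14}. The theories of DiPerna--Lions \cite{DL} and Ambrosio need a derivative of the velocity, while \eqref{vel} only places $u$ slightly above $L^1$. Without such a derivative, uniqueness can fail even for bounded divergence-free fields \cite{Dep}. Our main result shows that it holds here.

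\begin{theorem}[Uniqueness of the flow]\label{flow}
Let $(P,u)$ be as in Theorem \ref{exist} and let $T>0$.
\begin{itemize}
\item[(i)] Up to a null set of initial points, \eqref{CFflow} is the only regular Lagrangian flow of $u$. Each $X_t$ preserves Lebesgue measure and is invertible up to null sets.
\item[(ii)] For every $m_0\in L^\infty(\Omega)$, the only bounded solution of \eqref{transport} is $m_t=m_0\circ X_t^{-1}$.
\end{itemize}
\end{theorem}

No boundary condition is imposed on $m$ in case (b). Part (ii) also rules out anomalous dissipation of passive scalars on the torus; see Corollary \ref{visc}.

The proof does not use the way in which $(P,u)$ was constructed. It uses only three properties. The first is local pinching:
\begin{equation}\label{H1}
\begin{gathered}
\text{each $P_t$ is strictly convex, and for each compact $E\subset\Omega$ there are $\lambda,\Lambda>0$}\\
\text{such that }\lambda\leq\det D^2P_t\leq\Lambda\text{ in $E$, in the Aleksandrov sense, for all }t\in[0,T].
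\end{gathered}
\end{equation}
The second describes the geometry, and covers both cases of Theorem \ref{exist}:
\begin{equation}\label{H2}
DP_t(\Omega)=\R^n\quad\text{and}\quad |x|\leq C(1+|DP_t(x)|)\quad\text{for all }t\in[0,T],\ x\in\Omega .
\end{equation}
The third is finiteness of the \emph{Hessian energy} of the velocity:
\begin{equation}\label{H3}
\int_0^T\!\!\int_E D^2P\,u\cdot u\,dx\,dt<\infty\quad\text{for each compact }E\subset\Omega .
\end{equation}

\begin{theorem}[Eulerian solutions of finite energy are Lagrangian]\label{general}
Let $n\geq2$ and let $(P,u)$ be any weak Eulerian solution satisfying \eqref{H1}--\eqref{H3}. Then $\rho$ solves the dual system \eqref{dual}, and conclusions {\rm(i)} and {\rm(ii)} of Theorem \ref{flow} hold. Moreover,
\[
\det D^2P_t(X_t(x))=\det D^2P_0(x)\quad\text{for every $t$ and a.e.\ }x,
\]
and $P$ determines $u$ through $u=(D^2P)^{-1}\big(J(DP-x)-\p_tDP\big)$.
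\end{theorem}

Theorem \ref{exist} passes from dual solutions to Eulerian ones, and Theorem \ref{general} passes back. In particular, uniqueness and stability results for the dual system carry over to Eulerian solutions in this class.

Our second application removes the smoothness of the potential from the interior estimates of \cite{Le18,CGLWZ}.

\begin{theorem}[H\"older continuity of weak solutions]\label{holder}
Let $\phi$ be a strictly convex Aleksandrov solution of \eqref{pinch} and let $F\in L^\infty(\Omega;\R^n)$. Suppose that $w\in W^{1,1}_\loc(\Omega)$ satisfies $\Phi Dw\cdot Dw\in L^1_\loc(\Omega)$ and solves \eqref{LMA} in the sense of distributions. Then $w\in C^\gamma_\loc(\Omega)$, where $\gamma=\gamma(n,\lambda,\Lambda)>0$.
\end{theorem}

The idea of Theorem \ref{general} is to test \eqref{transport} with functions of $DP$. Reducing uniqueness to such a change of variables is familiar for planar Hamiltonian fields \cite{BD}. Here $|D^2P|\,|u|$ is not known to be integrable, so ordinary mollification is of no use. However, $\p_kP$ has finite energy for the linearized operator, because
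\[
(D^2P)^{-1}D\p_kP\cdot D\p_kP=\p_{kk}P\in L^1_\loc ,
\]
and \eqref{H3} bounds $u$ in the dual norm. We therefore average $DP$ over the sections of $P_t$. These sections move, and we show that the time derivatives of the averages are equi-integrable.

Our regularization is an analogue of the discrete convolutions used on metric spaces \cite{FHK}. Its kernels do not have a pointwise gradient bound in the relevant norm, and an average bound takes the place of one. Poincar\'e inequalities on sections go back to Maldonado \cite{Mal}. Our proof of \eqref{H3} is a Lagrangian form of the energy estimate in \cite{Lo,ACDF12,ACDF14}.

Two limitations should be noted. We use both bounds in \eqref{H1}, so dual densities that vanish somewhere are not covered. Also, we prove uniqueness of the flow of a given solution, not uniqueness for the nonlinear system itself.

Section \ref{S2} contains the approximation theorem. Section \ref{S3} contains the chain rule and the energy bound. Theorems \ref{flow}--\ref{holder} are proved in Section \ref{S4}. The letters $c,C$ denote positive constants independent of the small parameters $h$ and $\tau$. Norms of matrices are operator norms.

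\section{Approximation in the energy norm}\label{S2}

In this section $P\in C([0,T]\times\Omega)$ satisfies \eqref{H1}, and no equation is assumed. By Caffarelli's theorem \cite{Ca}, $P_t\in C^1$. By convexity, $DP$ is then continuous in $(t,x)$. By \cite{DF}, $P_t\in W^{2,1}_\loc$. We write
\[
H=D^2P_t(x),\qquad |\xi|_*=|H^{-1/2}\xi|,\qquad g(t,x,z)=P_t(x)-P_t(z)-DP_t(z)\cdot(x-z).
\]
The section of $P_t$ with center $x$ and height $h$ is $S(x,h)=\{z:\ g(t,z,x)<h\}$.

Fix open sets $V\Subset V'\Subset\Omega$, and put $Q=(0,T)\times V$ and $Q'=(0,T)\times V'$. Fix $\zeta\in C^1([0,\infty);[0,1])$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. Define
\begin{equation}\label{Rh}
R_hf(t,x)=\frac1{N}\int_{V'}f(t,z)\,\zeta\Big(\frac{g(t,x,z)}h\Big)dz,\qquad
N=\int_{V'}\zeta\Big(\frac{g(t,x,z)}h\Big)dz .
\end{equation}
The order of the variables in $g$ matters: the kernel is $C^1$ in $x$, because it involves $DP_t$ only at $z$.

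\begin{theorem}[Approximation]\label{approx}
The following hold as $h\to0$.
\begin{itemize}
\item[(i)] Let $f\in L^1(0,T;W^{1,1}(V'))$ with $|Df|_*\in L^2(Q')$. Then $R_hf$ is $C^1$ in $x$, $R_hf\to f$ in $L^1(Q)$, and
\[
H^{-1/2}DR_hf\rightharpoonup H^{-1/2}Df\quad\text{weakly in }L^2(Q).
\]
\item[(ii)] The components of $DP$ satisfy the hypotheses of {\rm(i)}. The map $R_hDP$ is continuous, is Lipschitz in $x$ uniformly in $t$ for each fixed $h$, and converges uniformly to $DP$ on $\overline Q$.
\item[(iii)] Suppose that $\psi=\p_tP$ belongs to $L^1(0,T;W^{1,1}(V'))$ and $|D\psi|_*\in L^2(Q')$. Then $\p_tR_hDP\in L^1(Q)$, and
\[
\p_tR_hDP\rightharpoonup D\psi\quad\text{weakly in }L^1(Q).
\]
\end{itemize}
\end{theorem}

\begin{rem}\label{HW}
Take $P_t=\phi$ independent of $t$, so that $|Df|_*^2$ is comparable to $\Phi Df\cdot Df$. Apply Mazur's lemma to part {\rm(i)} on a set slightly larger than $V$, and mollify the resulting $C^1$ functions. This shows that every $f\in W^{1,1}_\loc(\Omega)$ of locally finite energy is a limit of smooth functions $f_j$, in the sense that
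\[
\int_V\big(|f_j-f|+\Phi D(f_j-f)\cdot D(f_j-f)\big)\,dx\to0 .
\]
If $f$ has compact support in $V$, the $f_j$ can be taken with compact support in $V$. This is the analogue for \eqref{LMA} of the theorem $H=W$ of Meyers and Serrin \cite{MS}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{approx}]
We omit $t$ when it is fixed.

\smallskip
\emph{Step 1: geometry of sections.} By strict convexity and compactness, the diameter of $S(x,h)$ tends to zero with $h$, uniformly for $(t,x)\in[0,T]\times\overline{V'}$. Fix $V\Subset V_1\Subset V'$. We take $h$ so small that all sections below lie in a fixed compact subset of $\Omega$, that those centered in $V$ lie in $V_1$, and that those centered in $V_1$ lie in $V'$.

We use the volume estimate and the engulfing property (see \cite[Chapter 4]{Fi} or \cite[Chapter 3]{Gu}). For some $\theta>1$,
\begin{equation}\label{engulf}
ch^{n/2}\leq|S(x,h)|\leq Ch^{n/2},\qquad z\in S(x,h)\ \Longrightarrow\ S(x,h)\subset S(z,\theta h).
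\end{equation}
To $S=S(x,h)$ we can attach a symmetric positive definite matrix $A$ with
\begin{equation}\label{norm}
S\subset x+AB_1,\qquad ch^{n/2}\leq\det A\leq Ch^{n/2},\qquad |A(DP(z)-DP(x))|\leq Ch\quad\text{for }z\in S .
\end{equation}
Indeed, take $A$ to be $2n$ times the matrix of the John ellipsoid of $S(x,2h)$. By Aleksandrov's maximum principle, $A^{-1}S$ is at distance at least $c$ from the boundary of $A^{-1}S(x,2h)$. The gradient bound then follows from convexity.

We claim that
\begin{equation}\label{A2}
\fint_S\tr(AHA)\leq Ch,\qquad \fint_S\tr(A^{-1}H^{-1}A^{-1})\leq\frac Ch .
\end{equation}
On $\tilde S=A^{-1}(S-x)$, consider the convex function $\tilde P(\xi)=h^{-1}g(t,x+A\xi,x)$. Its gradient is bounded by $C$, and its Hessian $\tilde H=h^{-1}AHA$ has $\det\tilde H\geq c$. The map $\xi\mapsto\xi+D\tilde P(\xi)$ is injective and has bounded image, so $\int_{\tilde S}\det(I+\tilde H)\leq C$. Both $\tr\tilde H$ and $\det\tilde H\,\tr\tilde H^{-1}$ are at most $\det(I+\tilde H)$, and $|\tilde S|\geq c$. This proves \eqref{A2}. The same argument without rescaling gives
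\begin{equation}\label{L1}
\sup_{0\leq t\leq T}\int_{V'}\big(\tr H+\tr H^{-1}\big)\,dx<\infty .
\end{equation}
Finally, average the inequality $\|A^{-1}\|\leq\|A^{-1}H^{-1/2}\|\,\|H^{1/2}\|$ over $S$. By the Cauchy--Schwarz inequality and \eqref{A2},
\begin{equation}\label{width}
h\|A^{-1}\|^2\leq C\fint_S\Delta P .
\end{equation}

\smallskip
\emph{Step 2: averages and the Poincar\'e inequality.} Put $\A_hq(x)=\fint_{S(x,h)}q$. By engulfing,
\[
S(z,h/\theta)\subset\{x:\ z\in S(x,h)\}\subset S(z,\theta h).
\]
Fubini's theorem and the volume estimate give, for $q\geq0$,
\begin{equation}\label{fub}
\int_{V_1}\A_hq\leq C\int_{V'}q,\qquad \int_Vq\leq C\int_{V_1}\A_hq .
\end{equation}
Thus $\A_h$ is bounded from $L^1(Q')$ to $L^1(Q)$, and clearly also from $L^\infty$ to $L^\infty$. This has two consequences. For $q\in L^1(Q')$, the family $\{\A_hq\}_h$ is equi-integrable on $Q$; to see this, split $q$ into a bounded part and a part small in $L^1$. Also $\A_hq\to q$ in $L^1$, since this is true for continuous $q$. The latter holds at each fixed time as well.

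The set $\tilde S\subset B_1$ is convex and has measure at least $c$, so it satisfies the $L^1$ Poincar\'e inequality with a uniform constant \cite[Lemmas 7.12 and 7.16]{GT}. Write $f_S=\fint_Sf$. Since $|ADf|^2\leq\tr(AHA)\,|Df|_*^2$, we obtain from \eqref{A2} that
\begin{equation}\label{poinc}
\fint_S|f-f_S|\leq C\fint_S|ADf|\leq C\sqrt h\,\Big(\fint_S|Df|_*^2\Big)^{1/2}.
\end{equation}

By engulfing again, the kernel in \eqref{Rh} vanishes for $z\notin S(x,\theta h)$ and equals $1$ for $z\in S(x,h/(2\theta))$. Hence
\[
N\geq ch^{n/2}\quad\text{and}\quad|R_hf|\leq C\A_{\theta h}|f| .
\]
It follows that $R_hf\to f$ uniformly when $f$ is continuous, and in $L^1(Q)$ when $f\in L^1(Q')$. Since $|D\p_kP|_*^2=\p_{kk}P$, part (ii) follows from \eqref{L1} and the formula for $DR_hf$ below.

\smallskip
\emph{Step 3: the space derivative.} Differentiating \eqref{Rh} gives
\[
DR_hf(x)=\frac1{hN}\int_{V'}\big(f(z)-R_hf(x)\big)\,\zeta'\Big(\frac gh\Big)\big(DP(x)-DP(z)\big)\,dz .
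\]
Fix $x_0\in V_1$. Let $S=S(x_0,\theta^2h)$, and let $A$ be its matrix. If $x\in S(x_0,h)$, then $x_0\in S(x,\theta h)$, and so $S(x,\theta h)\subset S$. Thus both $x$ and the support of the kernel lie in $S$. By \eqref{norm} and \eqref{poinc},
\[
|A\,DR_hf(x)|\leq C\fint_S|f-f_S|\leq C\sqrt h\,\Big(\fint_S|Df|_*^2\Big)^{1/2}\qquad\text{for all }x\in S(x_0,h).
\]
Now use $|DR_hf|_*^2\leq\tr(A^{-1}H^{-1}A^{-1})\,|A\,DR_hf|^2$, and average over $S(x_0,h)$. The second bound in \eqref{A2} yields
\[
\A_h\big(|DR_hf|_*^2\big)(x_0)\leq C\A_{\theta^2h}\big(|Df|_*^2\big)(x_0).
\]
Integrating in $x_0$ and $t$, and using both inequalities in \eqref{fub}, we get
\[
\int_Q|DR_hf|_*^2\leq C\int_{Q'}|Df|_*^2 .
\]
Let $G$ be any weak limit point of $H^{-1/2}DR_hf$ in $L^2(Q)$. Since $H^{1/2}\in L^2(Q)$, the gradients $DR_hf$ converge weakly in $L^1(Q)$ to $H^{1/2}G$ along the same subsequence. As $R_hf\to f$, we have $H^{1/2}G=Df$. This proves (i).

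\smallskip
\emph{Step 4: the time derivative.} Assume the hypotheses of (iii). For a.e.\ $x$ and $z$, the functions $P_t(x)$, $P_t(z)$ and $DP_t(z)$ are absolutely continuous in $t$, and
\[
\p_tg=\psi(x)-\psi(z)-D\psi(z)\cdot(x-z).
\]
By Fubini's theorem, $R_hDP$ is absolutely continuous in $t$ for a.e.\ $x\in V$, with
\begin{equation}\label{dt}
\p_tR_hDP=R_hD\psi+\frac1{hN}\int_{V'}\big(DP(z)-R_hDP(x)\big)\,\zeta'\Big(\frac gh\Big)\,\p_tg\,dz .
\end{equation}
Now let $S=S(x,\theta h)$, with matrix $A$. By \eqref{norm} and \eqref{width}, for $z\in S$,
\begin{equation}\label{osc}
|DP(z)-R_hDP(x)|\leq Ch\|A^{-1}\|\leq C\sqrt h\,(\A_{\theta h}\Delta P)^{1/2}(x).
\end{equation}
Put
\[
E_h=\sum_{j\geq0}2^{-j/2}\big(\A_{2^{-j}\theta h}|D\psi|_*^2\big)^{1/2}.
\]
By \eqref{fub}, $E_h$ is bounded in $L^2(Q)$. Apply \eqref{poinc} on each section $S(x,2^{-j}\theta h)$ and sum the differences of consecutive averages. These averages converge to $\psi(x)$ a.e.\ along a subsequence, by Step 2. Hence
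\[
|\psi(x)-\psi_S|\leq C\sqrt h\,E_h(x)\quad\text{a.e.}
\]
Moreover $|D\psi(z)\cdot(x-z)|\leq|AD\psi(z)|$ for $z\in S$. Using \eqref{poinc} once more, we find
\[
\fint_S|\p_tg|\,dz\leq C\sqrt h\,E_h(x).
\]
Inserting this and \eqref{osc} in \eqref{dt} gives
\[
|\p_tR_hDP|\leq C\A_{\theta h}|D\psi|+C(\A_{\theta h}\Delta P)^{1/2}E_h\quad\text{a.e.\ in }Q.
\]
The families $\A_{\theta h}|D\psi|$ and $\A_{\theta h}\Delta P$ are equi-integrable, and $E_h$ is bounded in $L^2$. By the Cauchy--Schwarz inequality, $\p_tR_hDP$ is equi-integrable on $Q$. It converges to $D\psi$ in the sense of distributions, so it converges weakly in $L^1(Q)$ by the Dunford--Pettis theorem.
\end{proof}

\section{The chain rule and the energy bound}\label{S3}

We keep the notation of Section \ref{S2}. First we show that a weak Eulerian solution of finite energy satisfies the equation pointwise almost everywhere.

\begin{lemma}\label{strong}
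Let $(P,u)$ be a weak Eulerian solution satisfying \eqref{H1} and \eqref{H3}. Then $\p_tDP\in L^1_\loc([0,T]\times\Omega)$ and
\begin{equation}\label{ae}
\p_tDP+D^2P\,u=J(DP-x)\quad\text{a.e.}
\end{equation}
Moreover, for every $V\Subset V'\Subset\Omega$,
\begin{equation}\label{material}
(\p_t+u\cdot D)R_hDP\rightharpoonup J(DP-x)\quad\text{weakly in }L^1(Q).
\end{equation}
\end{lemma}

\begin{proof}
Write $u\cdot DR_h\p_kP=H^{1/2}u\cdot H^{-1/2}DR_h\p_kP$. Since $H^{1/2}u\in L^2(Q)$ by \eqref{H3}, Theorem \ref{approx}(i),(ii) gives
\begin{equation}\label{conv}
u\cdot DR_h\p_kP\rightharpoonup (Hu)_k\quad\text{weakly in }L^1(Q).
\end{equation}
The function $R_h\p_kP$ is Lipschitz in $x$ and $\dv u=0$, so $\dv(u\,R_h\p_kP)=u\cdot DR_h\p_kP$. Letting $h\to0$, we obtain $\dv(u\,\p_kP)=(Hu)_k$. Thus \eqref{SG} becomes \eqref{ae}. In particular,
\[
|\p_tDP|_*\leq(\tr H^{-1})^{1/2}|J(DP-x)|+|H^{1/2}u|\in L^2_\loc([0,T]\times\Omega),
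\]
by \eqref{L1} and \eqref{H3}.

Subtract from $P_t$ its mean over a fixed ball. This changes neither $g$ nor $DP$. By the ordinary Poincar\'e inequality, $\psi=\p_tP$ then satisfies the hypotheses of Theorem \ref{approx}(iii). That statement, \eqref{conv} and \eqref{ae} give \eqref{material}.
\end{proof}

Under \eqref{H1} and \eqref{H2}, the map $DP_t:\Omega\to\R^n$ is bijective, with inverse $DP_t^*$. The point $DP_t^*(y)$ is the unique minimum point of the strictly convex function $x\mapsto P_t(x)-x\cdot y$, so it depends continuously on $(t,y)$. Hence $(t,x)\mapsto(t,DP_t(x))$ is a homeomorphism of $[0,T]\times\Omega$ onto $[0,T]\times\R^n$. By \eqref{H1}, $\rho$ is locally bounded above and below by positive constants.

\begin{proposition}[Chain rule]\label{chain}
Let $(P,u)$ be a weak Eulerian solution satisfying \eqref{H1}--\eqref{H3}, and let $m$ be a bounded solution of \eqref{transport}. Then the density $\sigma_t$ of $(DP_t)_\#(m_t\,dx)$ is locally bounded and solves
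\begin{equation}\label{sigma}
\p_t\sigma+\dv(\sigma U)=0\quad\text{in }(0,T)\times\R^n,
\end{equation}
with initial datum $(DP_0)_\#(m_0\,dx)$.
\end{proposition}

\begin{proof}
Local boundedness follows from $|\sigma|\leq\|m\|_\infty\rho$. Let $\xi\in C_c^\infty([0,T)\times\R^n)$. The function $\xi(t,DP_t(x))$ has compact support in $[0,T)\times\Omega$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near the spatial projection of this support. Choose $V$ containing the support of $\chi$, and put
\[
\varphi_h(t,x)=\chi(x)\,\xi\big(t,R_hDP(t,x)\big).
\]
This function is continuous and compactly supported in $[0,T)\times\Omega$. It has $D\varphi_h\in L^\infty$ and, by Lemma \ref{strong} and its proof, $\p_t\varphi_h\in L^1$. Since $m\in L^\infty$ and $mu\in L^1_\loc$, mollification shows that $\varphi_h$ is admissible in \eqref{transport}. We have
\[
(\p_t+u\cdot D)\varphi_h=\xi\,u\cdot D\chi+\chi\,\p_t\xi+\chi\,D\xi\cdot(\p_t+u\cdot D)R_hDP,
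\]
where $\xi$ and its derivatives are evaluated at $(t,R_hDP)$. These factors converge uniformly as $h\to0$, and the term with $D\chi$ vanishes in the limit. By \eqref{material},
\[
\int_0^T\!\!\int_\Omega m\,\big[\p_t\xi(t,DP)+D\xi(t,DP)\cdot J(DP-x)\big]\,dx\,dt+\int_\Omega m_0\,\xi(0,DP_0)\,dx=0 .
\]
In the variable $y=DP_t(x)$, this is the weak form of \eqref{sigma}.
\end{proof}

We recall the part of Ambrosio's theory that we need \cite{Am,AC}. Suppose that
\begin{equation}\label{BV}
U\in L^\infty(0,T;BV_\loc(\R^n)),\qquad \dv U=0,\qquad |U_t(y)|\leq C(1+|y|).
\end{equation}
Then $U$ has a unique regular Lagrangian flow $Y$. Each $Y_t$ preserves Lebesgue measure and is invertible up to null sets. Every locally bounded solution of \eqref{sigma} equals $\sigma_0\circ Y_t^{-1}$. Here local boundedness is enough, because the renormalization property is local and the speed of propagation is locally finite. The field $U$ in \eqref{dual} satisfies \eqref{BV} whenever $|DP_t^*(y)|\leq C(1+|y|)$, since $P_t^*$ is convex and $J$ is antisymmetric.

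\begin{lemma}[Energy bound]\label{energy}
The solutions in Theorem \ref{exist} satisfy \eqref{H1}--\eqref{H3}. In fact, let $\mathcal D=[0,1)^2$ in case {\rm(a)} and $\mathcal D=\Omega$ in case {\rm(b)}. Then
\begin{equation}\label{en}
\int_{\mathcal D}D^2P_t\,u_t\cdot u_t\,dx\leq C\quad\text{for a.e.\ }t\in(0,T).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the potential.} We have $\rho_t=\rho_0\circ Y_t^{-1}$. In case (a), $U$ is periodic and bounded, and $\rho_t$ has the same bounds as $\rho_0$. In case (b), $DP_t^*$ is bounded and $y\cdot Jy=0$, so $\big||Y_t(y)|-|y|\big|\leq Ct$. Hence, uniformly for $t\leq T$, the density $\rho_t$ is locally bounded below and satisfies $\rho_t\leq C(1+|y|)^{-K}$.

By Caffarelli's regularity theory, as recalled in \cite[Section 2]{ACDF12} and \cite[Theorem 2.1]{ACDF14}, $P_t^*$ is a strictly convex $C^1$ Aleksandrov solution of $\det D^2P_t^*=\rho_t$ in $\R^n$. The image of $DP_t^*$ is the interior of the convex set $\{P_t<\infty\}$. It is contained in $\Omega$ and has full measure there, so it equals $\Omega$. This gives \eqref{H1} and \eqref{H2}.

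\smallskip
\emph{Step 2: the trajectories.} Let $X_t$ be given by \eqref{CFflow}, and put $W_t=Y_t\circ DP_0=DP_t(X_t)$. The map $X_t$ preserves Lebesgue measure, and $W_t$ pushes it to $\rho_t\,dy$. In case (a), both maps commute with integer translations.

Mollify the continuous map $DP^*\in W^{1,1}_\loc$ in space and time, differentiate it along $Y$, and pass to the limit in $L^1_\loc$. This is legitimate because $U$ is locally bounded and $Y_t$ preserves measure. By \eqref{vel}, for a.e.\ $x$ the curve $X_t(x)$ is absolutely continuous and $\dot X_t=u_t(X_t)$.

\smallskip
\emph{Step 3: an estimate for increments.} Let $0\leq s<t\leq T$ with $\tau=t-s\leq1$, and put $G=g(s,X_t,X_s)\geq0$. A direct computation gives
\[
G+g(t,X_s,X_t)=(P_s-P_t)(X_t)-(P_s-P_t)(X_s)+(W_t-W_s)\cdot(X_t-X_s).
\]
In case (a), $P_s-P_t$ is periodic. In case (b), it is integrable on $\Omega$, because $|P_t|\leq C(1+|DP_t|)$ and $\rho_t$ has a finite first moment. So in both cases the first two terms on the right have the same integral over $\mathcal D$.

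In case (a), let $\omega\equiv1$. In case (b), let $\omega=1$ on $B_1$ and $\omega=2^k$ on $B_{2^k}\setminus B_{2^{k-1}}$ for $k\geq1$. Then $|W_t-W_s|\leq L\tau\,\omega(W_s)$ for a constant $L$. Therefore
\begin{equation}\label{gap}
\int_{\mathcal D}G\leq L\tau I,\qquad\text{where }I=\int_{\mathcal D}\omega(W_s)\,|X_t-X_s|<\infty .
\end{equation}

Put $v=P_s^*$ and $\delta_zv(y)=v(y+z)+v(y-z)-2v(y)$. By the definition of the Legendre transform,
\[
v(W_s+z)\geq X_t\cdot(W_s+z)-P_s(X_t),\qquad v(W_s-z)\geq X_s\cdot(W_s-z)-P_s(X_s),
\]
while $v(W_s)=X_s\cdot W_s-P_s(X_s)$. Hence $\delta_zv(W_s)\geq(X_t-X_s)\cdot z-G$. The function $z\mapsto\delta_zv$ is convex, even and nonnegative, and $B_r$ lies in the convex hull of the points $\pm\sqrt n\,re_i$. So, for every $r>0$,
\begin{equation}\label{point}
r\,|X_t-X_s|\leq G+\sum_{i=1}^n\delta_{\sqrt n\,re_i}v(W_s).
\end{equation}

In case (a), the integral of $\delta_{\ell e_i}v$ over a unit cell is $\ell^2$. In case (b), $v$ is globally Lipschitz, so integration along lines parallel to $e_i$ gives $\int_{B_R}\delta_{\ell e_i}v\leq C\ell^2R^2$. Take $r=2L\tau\,\omega(W_s)$ in \eqref{point} and integrate over $\mathcal D$. The last term contributes at most $C\tau^2$. In case (b), this follows from
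\[
\sum_{k\geq0}2^{-kK}(2^k\tau)^2\,2^{2k}\leq C\tau^2\qquad(K>4).
\]
Thus $2L\tau I\leq\int_{\mathcal D}G+C\tau^2$. Together with \eqref{gap}, this gives $I\leq C\tau$ and
\begin{equation}\label{G2}
\int_{\mathcal D}G\leq C\tau^2 .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} For a.e.\ $(s,x)$, the curve $X_\cdot(x)$ has derivative $u_s(X_s(x))$ at $s$. By Aleksandrov's theorem, $P_s$ also has a second order expansion at $X_s(x)$. At such points,
\[
\tau^{-2}G\to\tfrac12\,(D^2P_s\,u_s\cdot u_s)(X_s(x))\quad\text{as }t\downarrow s .
\]
Fatou's lemma and \eqref{G2} give \eqref{en}.
\end{proof}

\section{Uniqueness of the flow and H\"older regularity}\label{S4}

\begin{proof}[Proof of Theorem \ref{general}]
The formula for $u$ is \eqref{ae}. By \eqref{H2}, the field $U$ satisfies \eqref{BV}. Let $Y$ be its flow, and define $X$ by \eqref{CFflow}. The map $X_t$ is defined a.e., because $DP_0$ and its inverse preserve null sets. For a.e.\ $x$, the curve $X_t(x)$ is continuous and stays in a compact subset of $\Omega$.

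\smallskip
\emph{Step 1: the dual system.} The function $m\equiv1$ solves \eqref{transport}. By Proposition \ref{chain}, $\rho$ solves \eqref{dual}. Hence $\rho_t=\rho_0\circ Y_t^{-1}$ for a.e.\ $t$, and then for all $t$, because both sides are weakly continuous in time. It follows that $X_t$ preserves Lebesgue measure and is invertible up to null sets. Since $\det D^2P_t=1/\rho_t(DP_t)$ a.e., the potential vorticity is conserved.

\smallskip
\emph{Step 2: uniqueness for the transport equation.} Let $m$ be a bounded solution of \eqref{transport}. By Proposition \ref{chain} and uniqueness for \eqref{sigma},
\[
(DP_t)_\#(m_t\,dx)=(Y_t)_\#(DP_0)_\#(m_0\,dx)\quad\text{for a.e.\ }t .
\]
Pushing forward by $DP_t^*$ gives $m_t\,dx=(X_t)_\#(m_0\,dx)$. That is, $m_t=m_0\circ X_t^{-1}$.

\smallskip
\emph{Step 3: existence, and the equation for $X$.} Mollify $u$ in space and cut it off, to obtain fields $u^k$ that are smooth in $x$ and compactly supported in $\Omega$. We can arrange that $u^k\to u$ in $L^1_\loc$, and that $\dv u^k=0$ on any given compact set for large $k$. The solutions of $\p_tm^k+u^k\cdot Dm^k=0$ with datum $m_0$ are bounded by $\|m_0\|_\infty$. Any weak-$*$ limit solves \eqref{transport}. By Step 2, $m_0\circ X_t^{-1}$ is therefore a solution for every $m_0\in L^\infty$.

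Consequently, for $\varphi\in C_c^\infty(\Omega)$ and $t\in[0,T]$,
\[
\int_\Omega m_0(x)\Big[\varphi(X_t(x))-\varphi(x)-\int_0^t(u_s\cdot D\varphi)(X_s(x))\,ds\Big]dx=0 .
\]
Since $m_0$ is arbitrary, the bracket vanishes for a.e.\ $x$. Use rational times and continuity, and let $\varphi$ run through a countable family of cut-off coordinate functions. We obtain
\[
X_t(x)=x+\int_0^tu_s(X_s(x))\,ds\quad\text{for all $t$ and a.e.\ }x .
\]
So $X$ is a regular Lagrangian flow of $u$.

\smallskip
\emph{Step 4: uniqueness of the flow.} Let $\tilde X$ be another regular Lagrangian flow, and let $E\Subset\Omega$ be a Borel set. The density of $(\tilde X_t)_\#(1_E\,dx)$ is a bounded solution of \eqref{transport} with datum $1_E$. By Step 2 and continuity in time,
\[
\int_E\varphi(\tilde X_t)\,dx=\int_E\varphi(X_t)\,dx\quad\text{for all }t\text{ and all }\varphi\in C_c(\Omega).
\]
Since $E$ and $\varphi$ are arbitrary, $\tilde X_t=X_t$ a.e.\ for each $t$. By continuity of the trajectories, they coincide for all $t$, for a.e.\ initial point.
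\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
By Lemma \ref{energy}, Theorem \ref{general} applies.
\end{proof}

As usual \cite{DL}, uniqueness and conservation of norms give stability.

\begin{corollary}\label{visc}
Let $u$ be as in Theorem \ref{exist}{\rm(a)}. Let $u^k\to u$ in $L^1((0,T)\times\mathbb T^2)$ be smooth divergence-free fields, and let $0\leq\kappa_k\to0$. Let $m^k$ solve $\p_tm^k+u^k\cdot Dm^k=\kappa_k\Delta m^k$ with datum $m_0\in L^\infty(\mathbb T^2)$. Then $m^k_t\to m_0\circ X_t^{-1}$ in $L^2(\mathbb T^2)$ for every $t\in[0,T]$, and $\kappa_k\int_0^T\!\int_{\mathbb T^2}|Dm^k|^2\to0$.
\end{corollary}

\begin{proof}
The functions $m^k$ are uniformly bounded and equicontinuous in time for the weak topology. Every limit point solves \eqref{transport}. So $m_t^k\rightharpoonup m_0\circ X_t^{-1}$ for every $t$. The limit has the same $L^2$ norm as $m_0$. Both claims now follow from the identity
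\[
\|m_t^k\|_{L^2}^2+2\kappa_k\int_0^t\|Dm_s^k\|_{L^2}^2\,ds=\|m_0\|_{L^2}^2 .\qedhere
\]
\end{proof}

It remains to prove Theorem \ref{holder}. We use the following a priori estimate, from \cite{Le18} for $n=2$ and \cite[Theorem 1.1]{CGLWZ} for $n\geq3$. Let $\phi$ be smooth and satisfy \eqref{pinch}, let $p>1$, and let $w$ solve \eqref{LMA} in a section $S(x_0,4h)\Subset\Omega$ of $\phi$. Then
\begin{equation}\label{apriori}
\|w\|_{C^\gamma(S(x_0,h))}\leq C\big(\|F\|_{L^\infty}+\|w\|_{L^p(S(x_0,4h))}\big).
\end{equation}
Here $\gamma=\gamma(n,\lambda,\Lambda)$, and $C$ depends only on $n,\lambda,\Lambda,p,h$ and an upper bound for the diameter of the section.

\begin{proof}[Proof of Theorem \ref{holder}]
\emph{Step 1: smoothing the potential.} Fix $x_0\in\Omega$, a section $S\Subset\Omega$ centered at $x_0$, and a ball $B\Subset S$ centered at $x_0$. Choose smooth functions $f_k$, with values in $[\lambda,\Lambda]$, converging to $\det D^2\phi$ in $L^1(S)$. Let $\phi_k$ solve $\det D^2\phi_k=f_k$ in $S$, with $\phi_k=\phi$ on $\p S$.

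The functions $\phi_k$ are smooth in $S$. They converge to $\phi$ uniformly, and in $W^{2,1}_\loc(S)$ by \cite{DF2}. Their cofactor matrices satisfy $\Phi_k^{-1}=D^2\phi_k/f_k\to\Phi^{-1}$ in $L^1(B)$, and $\Phi_k\to\Phi$ in measure. For $E\subset B$,
\[
\int_E\|\Phi_k\|\,dx=\int_{D\phi_k(E)}\|D^2\phi_k^*\|\,dy,\qquad |D\phi_k(E)|\leq\Lambda|E| .
\]
The $L\log L$ estimate of \cite{DF}, applied to the Legendre transforms $\phi_k^*$, shows that the $\Phi_k$ are equi-integrable on $B$. Hence $\Phi_k\to\Phi$ in $L^1(B)$, and
\begin{equation}\label{coef}
\Phi_k^{\pm1/2}\to\Phi^{\pm1/2}\quad\text{in }L^2(B).
\end{equation}

\smallskip
\emph{Step 2: H\"older continuous competitors.} Put
\[
\|v\|_\Phi^2=\int_B\Phi Dv\cdot Dv,\qquad \mathcal J(v)=\tfrac12\|v\|_\Phi^2-\int_BF\cdot Dv,
\]
and define $\mathcal J_k$ in the same way with $\Phi_k$. By Remark \ref{HW}, there are $w_j\in C^\infty(\overline B)$ with $w_j\to w$ in $L^1(B)$ and $\|w_j-w\|_\Phi\to0$. Let $v_{j,k}$ minimize $\mathcal J_k$ in $w_j+W^{1,2}_0(B)$. Then $\dv(\Phi_kDv_{j,k})=\dv F$ in $B$, and
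\[
\mathcal J_k(v_{j,k})\leq\mathcal J_k(w_j)\to\mathcal J(w_j)\quad\text{as }k\to\infty .
\]
So, for $k\geq k(j)$, the functions $\Phi_k^{1/2}Dv_{j,k}$ are bounded in $L^2(B)$, uniformly in $j$. Hence the $v_{j,k}$ are uniformly bounded in $W^{1,1}(B)$, and therefore in $L^{n/(n-1)}(B)$. By \eqref{apriori} and the convergence of $\phi_k$, they are uniformly bounded in $C^\gamma(B')$ for a fixed ball $B'$ centered at $x_0$.

Let $k\to\infty$ along a subsequence. By \eqref{coef}, we obtain a weak $W^{1,1}(B)$ limit $v_j$ of $v_{j,k}$, and $\Phi_k^{1/2}Dv_{j,k}\rightharpoonup\Phi^{1/2}Dv_j$ in $L^2(B)$. Thus
\[
\eta_j:=v_j-w_j\in W^{1,1}_0(B),\qquad \mathcal J(v_j)\leq\mathcal J(w_j),\qquad \|v_j\|_{C^\gamma(B')}\leq C .
\]

\smallskip
\emph{Step 3: identification of the limit.} Extended by zero, $\eta_j$ has finite energy and compact support in $\Omega$. By Remark \ref{HW}, it is an admissible test function in \eqref{LMA}, so $\int_B(\Phi Dw-F)\cdot D\eta_j=0$. Therefore
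\[
0\geq\mathcal J(v_j)-\mathcal J(w_j)=\int_B\Phi D(w_j-w)\cdot D\eta_j+\tfrac12\|\eta_j\|_\Phi^2 .
\]
This gives $\|\eta_j\|_\Phi\leq2\|w_j-w\|_\Phi\to0$. Since $\Phi^{-1}\in L^1(B)$, it follows that $\eta_j\to0$ in $W^{1,1}_0(B)$. Thus $v_j\to w$ in $L^1(B)$, and so $w\in C^\gamma(B')$.
\end{proof}

\end{document}
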